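# Biased linearity testing with BLR-type soundness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=\min(p,1-p)$. Khot and Mittal showed that, apart from one family of boundary cases, $k\ge 1+1/q$ is the threshold for a $k$-query product test of linearity over the $p$-biased cube in the 1% regime. Their soundness guarantee is qualitative. For every $k\ge 1+1/q$, including the missing cases, we give a test with the following guarantee in every dimension: acceptance probability $(1+\varepsilon)/2$ forces correlation at least $\varepsilon^{1/(k-\lceil 1/q\rceil)}\ge\varepsilon$ with a linear function. We also prove that every test with full support and a pairwise independent coordinate has polynomial soundness, and we obtain polynomial bounds in the Boolean restriction inverse theorem of Bhangale, Khot and Minzer. Finally, we show that the query threshold, and a loss of order $1/q$ in the exponent, are necessary even for non-product tests.

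## 1. Introduction

Fix $p\in(0,1)$ and put $q=\min(p,1-p)$. Let $\mu$ be the Bernoulli$(p)$ distribution, and write $\mathbb E_\mu$ for expectation under $\mu^{\otimes n}$. A function is *bounded* if it maps $\{0,1\}^n$ to $[-1,1]$. Put
$$\chi_S(x)=(-1)^{\sum_{j\in S}x_j},\qquad \operatorname{cor}(f)=\max_{S\subseteq[n]}\big|\mathbb E_\mu[f\chi_S]\big|.$$

Following [KM], let $\mathcal D(p,k)$ be the set of distributions $\nu$ on the even-weight vectors of $\{0,1\}^k$ whose marginals all equal $\mu$. We say that $\nu$ has *full support* if every even-weight vector has positive mass. Coordinate $i$ is *pairwise independent* if, for $X\sim\nu$, the bit $X_i$ is independent of each other single bit $X_{i'}$.

For any $\sigma:\{0,1\}^k\to\mathbb C$ define
$$\Lambda_\sigma(f_1,\dots,f_k)=\sum_{x\in\{0,1\}^{k\times n}}\ \prod_{j=1}^n\sigma(x^{(j)})\prod_{i=1}^k f_i(x_i),$$
where $x_i$ are the rows and $x^{(j)}$ the columns of $x$. Write $\Lambda_\sigma(f)=\Lambda_\sigma(f,\dots,f)$. The test $\mathrm{Lin}(\nu)$ samples the columns independently from $\nu$ and accepts a $\pm1$-valued $f$ if $\prod_i f(x_i)=1$. Its acceptance probability is $(1+\Lambda_\nu(f))/2$. The test is *sound* if, for large $n$, $|\Lambda_\nu(f)|\ge\varepsilon$ implies $\operatorname{cor}(f)\ge\delta(\varepsilon)>0$.

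### Previous results

For $p=1/2$, the Fourier analysis [BCHKS] of the Blum–Luby–Rubinfeld test [BLR] gives $|\Lambda_\nu(f)|\le\operatorname{cor}(f)^{k-2}$ when $\nu$ is uniform. Larsen, Mittal, Richelson and Roy [LMRR] recently obtained the same bound, up to $o(1)$, on the middle slice, improving [KLMZ].

For biased measures, Bhangale, Khot and Minzer [BKM] gave a sound 4-query test for $1/3<p<2/3$. The best result I know for general $p$ is the main theorem of Khot and Mittal [KM, Theorem 5]:

* A sound test $\mathrm{Lin}(\nu)$ exists if $k\ge1+1/q$, with the possible exception of odd $k\ge5$ and $p=1-\frac1{k-1}$.
* No test $\mathrm{Lin}(\nu)$ is sound if $k<1+1/q$.

They also show that a full-support test is sound exactly when it has a pairwise independent coordinate [KM, Theorems 7 and 8]. The soundness proofs use a direct product theorem, list decoding and the invariance principle, and no explicit $\delta(\varepsilon)$ is stated in [KM]. I know of no earlier polynomial bound for these tests when $p\neq1/2$.

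### New results

**Theorem 1.** Let $1\le r\le k$ be integers. There is a $\nu\in\mathcal D(p,k)$ such that
$$|\Lambda_\nu(f_1,\dots,f_k)|\le\prod_{i=1}^r\operatorname{cor}(f_i)\quad\text{for all $n$ and all bounded }f_1,\dots,f_k\tag{1}$$
if and only if $k\ge r+1/q$. In particular, for every $k\ge1+1/q$ there is an explicit $\nu\in\mathcal D(p,k)$ with
$$|\Lambda_\nu(f)|\le\operatorname{cor}(f)^{\,k-\lceil1/q\rceil}\quad\text{for all $n$ and all bounded }f.$$

Thus the main theorem of [KM] holds with $\delta=\varepsilon^{1/(k-\lceil 1/q\rceil)}\ge\varepsilon$, for all $n$, and with no exceptional case. At $p=1/2$ this is exactly the classical bound.

The second result covers every full-support test. Let $\psi(t)=(t-p)/\sqrt{p(1-p)}$ and $\psi_Q(x)=\prod_{j\in Q}\psi(x_j)$. The functions $\psi_Q$ form an orthonormal basis under $\mu^{\otimes n}$. Define
$$\operatorname{cor}^*(f)=\max_S\Big(\sum_{Q\subseteq[n]}4^{-|Q|}\,\mathbb E_\mu[f\chi_S\psi_Q]^2\Big)^{1/2}.$$
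For bounded $f$ we have $\operatorname{cor}(f)\le\operatorname{cor}^*(f)\le1$.

**Theorem 2.** Let $k\ge3$ and let $\nu\in\mathcal D(p,k)$ have full support. There is $c=c(\nu)>0$ such that the following hold for all $n$ and all bounded $f_1,\dots,f_k$.

(a) $|\Lambda_\nu(f_1,\dots,f_k)|\le\operatorname{cor}^*(f_1)^c$.

(b) If coordinate 1 is pairwise independent, then $|\Lambda_\nu(f_1,\dots,f_k)|\le\operatorname{cor}(f_1)^c$.

By (b) and [KM], a full-support test is either unsound or polynomially sound.

To interpret (a), suppose $\operatorname{cor}^*(f)\ge\eta$ and put $d=\lceil\log_2(2/\eta)\rceil$. The terms with $|Q|>d$ contribute at most $\eta^2/4$ to the sum. So for some $S$, the part of $f\chi_S$ of degree at most $d$ has 2-norm at least $\eta/2$. Hence $|\Lambda_\nu(f)|\ge\varepsilon$ gives a polynomial $g$ with
$$\mathbb E_\mu[g^2]=1,\qquad \deg g=O(\log(2/\varepsilon)),\qquad \mathbb E_\mu[f\chi_Sg]\ge\varepsilon^c/2.\tag{2}$$
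This is [KM, Theorem 7] with polynomial correlation and logarithmic degree. Corollary 8 gives the same bounds in the restriction inverse theorem of [BKM]; see [Min] for the role of such theorems.

The lower bound in [KM] concerns only product tests. Define a *$k$-query parity test* to be any distribution on tuples $(x_1,\dots,x_k)$ with $x_1\oplus\dots\oplus x_k=0$ and each $x_i\sim\mu^{\otimes n}$. It need not be a product distribution, and it may depend arbitrarily on $n$.

**Theorem 3.** If $k<1+1/q$, let $\gamma=0$. Otherwise let $\gamma$ be any number larger than $k-\max\{2,\frac1{7q}\}$. There is $\alpha=\alpha(p,k,\gamma)>0$ with the following property. For every $\delta\in(0,1)$, every sufficiently large $n$, and every $k$-query parity test, some $f:\{0,1\}^n\to\{-1,1\}$ satisfies
$$\operatorname{cor}(f)\le\delta\qquad\text{and}\qquad\mathbb E\prod_{i=1}^kf(x_i)\ge\alpha\delta^\gamma .$$

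So the query threshold of Theorem 1 is optimal among all parity tests. Above the threshold, the best exponent is $k-\Theta(1/q)$, with absolute implied constants. I do not determine its exact value for $p\ne1/2$.

**Sources of ideas.** Combining one biased query with two uniform ones goes back to Halevy and Kushilevitz [HK]. Simulating uniform points by correlated biased ones goes back to Kopparty and Saraf [KS]. Both ideas were used in the 99% regime. Splitting off a uniform component of $\nu$ and restricting the other columns is from [BKM]. Our lower bounds develop the central-limit examples and the random rounding of [KM]. The proofs below use no theorem from these papers.

## 2. The test

We use a special case of Finner's inequality [Fin].

**Lemma 4.** Let $V_1,\dots,V_m$ be subsets of a finite set $V$ such that every element of $V$ lies in at least two of them. For any $G_i:\{0,1\}^{V_i}\to[0,\infty)$,
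$$\sum_{u\in\{0,1\}^V}\prod_{i=1}^mG_i(u|_{V_i})\le\prod_{i=1}^m\|G_i\|_{\ell^2}.$$

*Proof.* For two or more nonnegative vectors $a_i$ we have $\sum_t\prod_ia_i(t)\le\prod_i\|a_i\|_{\ell^2}$. Indeed, apply Cauchy–Schwarz to two of them and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$ to the rest.

Apply this to the sum over one variable $u_v$. Each $G_i$ with $v\in V_i$ is replaced by $(\sum_{u_v}G_i^2)^{1/2}$, a function of the remaining variables with the same $\ell^2$ norm. Induct on $|V|$; the case $V=\emptyset$ is an equality. ∎

### Construction

Suppose $m:=k-r\ge1/q$, so that $m\ge2$. Call $H=\{r+1,\dots,k\}$ the set of *helpers*. For a parameter $s\in[0,1]$, sample $X\in\{0,1\}^k$ as follows.

1. Draw $X_1,\dots,X_r$ independently from $\mu$.
2. Independently, choose a uniformly random pair $A\subseteq H$. Draw the bits $X_i$ for $i\in H\setminus A$ independently from Bernoulli$(s)$.
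3. Choose the two bits indexed by $A$ uniformly among the two choices that make the total weight even.

Each helper has mean $(1+(m-2)s)/m$. As $s$ varies, this takes every value in $[1/m,1-1/m]$. That interval contains $p$, because $mq\ge1$. Choose $s$ so that the mean is $p$. The law $\nu$ of $X$ then lies in $\mathcal D(p,k)$.

### Proof of (1) for this distribution

Condition on the outcome of step 2 in every column. Let $A_j$ be the pair chosen in column $j$, and for $i\in H$ put $E_i=\{j:i\in A_j\}$. The entries of $x_i$ outside $E_i$ are now fixed. Let $\lambda_i$ be the uniform distribution on the resulting subcube. The conditional probability of a matrix $x$ is
$$\prod_{i\le r}\mu^{\otimes n}(x_i)\ \prod_{i\in H}\lambda_i(x_i)\ \prod_{j=1}^n\Big(1+(-1)^{\sum_ix_{ij}}\Big).$$
The last product equals $\sum_S\prod_{i=1}^k\chi_S(x_i)$. So the conditional expectation of $\prod_if_i(x_i)$ is
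$$\sum_{S\subseteq[n]}\ \prod_{i\le r}\mathbb E_\mu[f_i\chi_S]\ \prod_{i\in H}\mathbb E_{\lambda_i}[f_i\chi_S].\tag{3}$$

For $i\in H$, the number $G_i=|\mathbb E_{\lambda_i}[f_i\chi_S]|$ depends only on $S\cap E_i$. As a function of $S\cap E_i$ it has $\ell^2$ norm at most 1, by Parseval's identity on the subcube. Each $j$ lies in exactly two of the sets $E_i$, so Lemma 4 gives $\sum_S\prod_{i\in H}G_i\le1$.

Hence (3) has absolute value at most $\prod_{i\le r}\operatorname{cor}(f_i)$. Averaging over the conditioning proves (1). ∎

The "only if" part of Theorem 1 is proved in Section 4.1.

In the case left out in [KM], namely odd $k\ge5$ and $p=1-\frac1{k-1}$, we have $r=s=1$, and $\nu$ is supported on weights $k-1$ and $k-3$. The distribution examined in [KM] is supported on weights $0$ and $k-1$, which is why characters modulo $k-1$ pass that test.

### A necessary condition

For $X\sim\nu\in\mathcal D(p,k)$, put $Y_i=X_i$ if $p\le1/2$, and $Y_i=1-X_i$ otherwise. Each $Y_i$ has mean $q$, and the parity of $\sum_iY_i$ is constant. Call $e\subseteq[k]$ *independent* if the bits $(X_i)_{i\in e}$ are mutually independent, and *dependent* otherwise. The case $r=1$ of the next lemma is in [KM].

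**Lemma 5.** Let $r\ge1$, and suppose $[r]\cup\{i\}$ is independent for every $i\in[k]$. Then $(k-r)q\ge1$. The inequality is strict if $\nu$ has full support and $k-r\ge3$.

*Proof.* Every value of $(X_1,\dots,X_r)$ has positive probability. Condition on a value that forces $Z=\sum_{i>r}Y_i$ to be odd. Then $Z\ge1$, and its conditional mean is $(k-r)q$. Under the extra hypotheses, $Z=3$ has positive conditional probability. ∎

## 3. Polynomial bounds for all full-support tests

We show that the argument of Section 2 survives small complex perturbations of the distribution. Hadamard's three-circles theorem then carries the bound along a line segment to any full-support $\nu$.

### 3.1 Blocks

Let $k\ge4$, $H=\{2,\dots,k\}$ and $m=k-1\ge3$. For a single column $y\in\{0,1\}^k$, write $\xi_i=(-1)^{y_i}$ and $\xi_T=\prod_{i\in T}\xi_i$. Let
$$U(y)=\mu(y_1)\,2^{-m}(1+\xi_{[k]}).$$
Under the distribution $U$, the bit $y_1$ has law $\mu$, and the other bits are uniform subject to even total weight.

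A *block* is a function $\{0,1\}^k\to\mathbb C$ of one of three types. Here $w$ is any complex number with $|w|\le1/2$.

* **Type I:** $\mu(y_1)\lambda(y_H)(1+\xi_{[k]})$, where $\lambda$ is uniform on a subcube of $\{0,1\}^H$ with at least two free coordinates.
* **Type II:** $U\cdot(1+w\,\xi_T)$, where $T\subseteq H$ and $2\le|T|\le m-2$.
* **Type III:** $U\cdot(1+w\,\psi(y_1)\xi_i)$, where $i\in H$.

Note that $U$ has type I. For $r=1$ and any $s$, the distribution of Section 2 is a convex combination of type I blocks.

**Lemma 6.** Let $f_1,\dots,f_k$ be bounded, and write $\Lambda_\sigma=\Lambda_\sigma(f_1,\dots,f_k)$.

(i) If $\sigma$ is a convex combination of blocks, then $|\Lambda_\sigma|\le\operatorname{cor}^*(f_1)$. If no block has type III, then $|\Lambda_\sigma|\le\operatorname{cor}(f_1)$.

(ii) If $\sigma$ is a convex combination of blocks and arbitrary probability distributions on $\{0,1\}^k$, then $|\Lambda_\sigma|\le1$.

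*Proof.* (i) Expand the convex combination in each column. It suffices to prove the bound when every column $j$ is weighted by a single block, which may depend on $j$.

Let $J_1,J_2,J_3$ be the sets of columns of the three types, and let $w_j,T_j,i_j$ be the parameters of their blocks. The sets $B_i=\{j\in J_3:i_j=i\}$, for $i\in H$, partition $J_3$. Regroup the subcube measures by rows. Row $i\in H$ then carries the uniform distribution $\lambda_i$ on a subcube whose set of free coordinates $E_i$ contains $J_2\cup J_3$.

Now expand the factors $1+\xi_{[k]}$, $1+w_j\xi_{T_j}$ and $1+w_j\psi\,\xi_{i_j}$. The form becomes
$$\sum_{S\subseteq[n]}\ \sum_{R\subseteq J_2}\ \sum_{Q\subseteq J_3}\Big(\prod_{j\in R\cup Q}w_j\Big)\,\mathbb E_\mu[f_1\chi_S\psi_Q]\prod_{i\in H}\mathbb E_{\lambda_i}\big[f_i\,\chi_{S\triangle R_i\triangle(Q\cap B_i)}\big],$$
where $R_i=\{j\in R:i\in T_j\}$. For fixed $S$ and $R$, apply Cauchy–Schwarz to the sum over $Q$. Since $|w_j|\le1/2$ and the $B_i$ partition $J_3$, the absolute value of the form is at most
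$$\operatorname{cor}^*(f_1)\sum_{S,R}\prod_{i\in H}G_i,\qquad G_i=\Big(\sum_{Q_i\subseteq B_i}\mathbb E_{\lambda_i}[f_i\,\chi_{S\triangle R_i\triangle Q_i}]^2\Big)^{1/2}.$$
If $J_3=\emptyset$, only $Q=\emptyset$ occurs, and $\operatorname{cor}^*$ can be replaced by $\operatorname{cor}$.

The number $G_i$ depends only on the set $(S\triangle R_i)\cap(E_i\setminus B_i)$. As a function of this set it has $\ell^2$ norm at most 1, by Parseval. Encode $(S,R)$ bijectively by the bits
$$u_j=\mathbf 1[j\in S]\quad(j\in[n]),\qquad u'_j=\mathbf 1[j\in S\triangle R]\quad(j\in J_2).$$
Each of these bits is an argument of at least two of the $G_i$:

* For $j\in J_1$, the bit $u_j$ is an argument of every $G_i$ with $j\in E_i$.
* For $j\in J_2$, the bit $u'_j$ is an argument of $G_i$ for $i\in T_j$, and $u_j$ is an argument of $G_i$ for $i\in H\setminus T_j$.
* For $j\in J_3$, the bit $u_j$ is an argument of the $m-1\ge2$ functions $G_i$ with $i\ne i_j$.

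Lemma 4 gives $\sum_{S,R}\prod_iG_i\le1$, which proves (i).

(ii) A probability distribution is a convex combination of point masses. A column weighted by a point mass just fixes one input of each $f_i$, and the restricted functions are still bounded. Apply the estimate above to the remaining columns, and use $\operatorname{cor}^*\le1$. ∎

The next lemma says that types II and III supply all the directions we need.

**Lemma 7.** If $\nu,\nu_0\in\mathcal D(p,k)$, there are real numbers $a_T,b_i$ with
$$\nu-\nu_0=U\cdot\Big(\sum_{T\subseteq H,\ 2\le|T|\le m-2}a_T\,\xi_T+\sum_{i\in H}b_i\,\psi(y_1)\xi_i\Big).$$
If coordinate 1 is pairwise independent under both distributions, then every $b_i$ is $0$.

*Proof.* An even-weight vector is determined by $y_H$, and $U$ is positive exactly on these vectors. So $\nu-\nu_0$ equals $U$ times a linear combination of the $\xi_T$ with $T\subseteq H$.

On even-weight vectors, $\xi_H=\xi_1$ and $\xi_{H\setminus\{i\}}=\xi_1\xi_i$. Also, $\xi_1$ is a linear combination of $1$ and $\psi=\psi(y_1)$. Therefore
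$$\nu-\nu_0=U\cdot\Big(a+b\psi+\sum_{i\in H}(a_i+b_i\psi)\xi_i+\sum_{2\le|T|\le m-2}a_T\xi_T\Big).$$
We have $\mathbb E_U[\xi_T\mid y_1]=0$ whenever $\emptyset\ne T\subsetneq H$. Since $m\ge3$, integrating the last display against $1$, $\psi$, $\xi_i$ and $\psi\xi_i$ gives $a$, $b$, $a_i$ and $b_i$ respectively. The first three vanish because $\nu$ and $\nu_0$ have the same marginals. The fourth vanishes under the independence hypothesis. ∎

### 3.2 Proof of Theorem 2 when $k>1+1/q$

In this case $k\ge4$ and $1/m<p<1-1/m$. Choose $\beta\in(0,1)$ so small that $\nu\ge\beta U$ pointwise and
$$p':=\frac{p-\beta/2}{1-\beta}\in\Big[\frac1m,1-\frac1m\Big].$$
Let $\nu'$ be the distribution of Section 2 with $r=1$, with $s$ chosen so that the helpers have mean $p'$. Its first bit still has law $\mu$. Put
$$\nu_0=\beta U+(1-\beta)\nu'\in\mathcal D(p,k).$$
In every type I block, $y_1$ has law $\mu$ and is independent of each other single bit. So coordinate 1 is pairwise independent under $\nu_0$.

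Let $\zeta=\nu-\nu_0$. By Lemma 7, $\zeta=U\sum_\ell c_\ell\phi_\ell$, where the $c_\ell$ are real and each $\phi_\ell$ is one of the functions $\xi_T$ or $\psi(y_1)\xi_i$ listed there. In case (b), only the $\xi_T$ occur.

Put $L=1+\sum_\ell|c_\ell|$ and $\eta=\beta/(2L)$. For complex $z$ with $|z|\le\eta$,
$$U+\frac z\beta\zeta=\frac1LU+\sum_\ell\frac{|c_\ell|}L\;U\cdot\Big(1+\frac{zL\operatorname{sgn}(c_\ell)}\beta\,\phi_\ell\Big)$$
is a convex combination of blocks. In case (b), none of them has type III.

For $t\in[0,1]$, the distribution $\nu_0+t\zeta$ is at least $\beta U$ pointwise. Hence
$$\nu_0+(t+z)\zeta=\beta\Big(U+\frac z\beta\zeta\Big)+(1-\beta)\pi_t$$
for a probability distribution $\pi_t$, and $\pi_0=\nu'$.

Consider the polynomial $F(z)=\Lambda_{\nu_0+z\zeta}(f_1,\dots,f_k)$. Let $M=\operatorname{cor}^*(f_1)$ in case (a), and $M=\operatorname{cor}(f_1)$ in case (b). Lemma 6 gives
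$$|F(z)|\le M\quad\text{and}\quad|F(t+z)|\le1\qquad\text{for all }|z|\le\eta,\ t\in[0,1].$$

Let $M(t,\varrho)$ be the maximum of $|F|$ on the closed disc with centre $t$ and radius $\varrho$. For $t\in[0,1]$, inclusion of discs and the three-circles theorem give
$$M(t+\tfrac\eta4,\tfrac\eta4)\le M(t,\tfrac\eta2)\le\sqrt{M(t,\tfrac\eta4)\,M(t,\eta)}\le\sqrt{M(t,\tfrac\eta4)}.$$
Start at $t=0$ and apply this $\lfloor4/\eta\rfloor$ times. The last disc contains the point $1$. Therefore
$$|\Lambda_\nu(f_1,\dots,f_k)|=|F(1)|\le M^c,\qquad c=2^{-\lfloor4/\eta\rfloor}.$$
The constant $c$ depends only on $\nu$. ∎

### 3.3 Random restrictions and the remaining cases

**Corollary 8 (polynomial restriction inverse theorem).** Suppose $p=\beta/2+(1-\beta)p'$ with $\beta\in(0,1)$ and $p'\in[0,1]$. Let $\rho$ be the random restriction that, independently for each coordinate, leaves it free with probability $\beta$ and otherwise fixes it to a Bernoulli$(p')$ bit. There is $c=c(p,\beta)>0$ such that every bounded $f$ satisfies
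$$\mathbb E_\rho\max_S|\widehat{f_\rho}(S)|\le\operatorname{cor}^*(f)^c.$$
Here the Fourier coefficients are taken under the uniform measure on the free coordinates.

*Proof.* Fix an even $K>1+1/q$. Define $\nu^*$ on $\{0,1\}^K$ as follows. With probability $\beta$, output a uniform even-weight vector. Otherwise output $K$ copies of one Bernoulli$(p')$ bit. Then $\nu^*\in\mathcal D(p,K)$ has full support, and
$$\Lambda_{\nu^*}(f)=\mathbb E_\rho\sum_S\widehat{f_\rho}(S)^K\ge\Big(\mathbb E_\rho\max_S|\widehat{f_\rho}(S)|\Big)^K.$$
Apply Section 3.2 to $\nu^*$. ∎

*Proof of Theorem 2(a) for all $k\ge3$.* Write $\nu$ as a mixture of the uniform distribution on even-weight vectors, with weight $\beta\in(0,1)$, and another distribution $\pi$. Condition on which columns come from $\pi$, and on their values. This restricts each $f_i$ to a bounded function $g_i$. The conditional expectation of $\prod_if_i(x_i)$ is $\sum_S\prod_i\widehat{g_i}(S)$. As $k\ge3$, Cauchy–Schwarz and Parseval bound its absolute value by $\max_S|\widehat{g_1}(S)|$. Now apply Corollary 8 with $p'=\mathbb E_\pi[y_1]$. ∎

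*Proof of Theorem 2(b) for all $k\ge3$.* If $k\ge4$, Lemma 5 with $r=1$ gives $k>1+1/q$, so Section 3.2 applies. If $k=3$, Lemma 5 gives $p=1/2$. The only member of $\mathcal D(1/2,3)$ is the uniform distribution on even-weight vectors, and Section 2 gives the claim with $c=1$. ∎

**Remark.** For $k=4$, the first sum in Lemma 7 is empty. So at most one member of $\mathcal D(p,4)$ has coordinate 1 pairwise independent. The pairwise independent 4-query test of [BKM] is therefore the test of Section 2, and it satisfies $|\Lambda_\nu(f)|\le\operatorname{cor}(f)$.

## 4. Lower bounds

Write $f\otimes g$ for the product of two functions on disjoint sets of variables. Directly from the definitions,
$$\operatorname{cor}(f\otimes g)=\operatorname{cor}(f)\operatorname{cor}(g),\qquad\Lambda_\sigma\big((f_i\otimes g_i)_i\big)=\Lambda_\sigma\big((f_i)_i\big)\,\Lambda_\sigma\big((g_i)_i\big).\tag{4}$$

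### 4.1 A basic example

For $N\ge2$, put $\kappa=\exp(-1/(2q))$ and
$$h_N(x)=\kappa\,\operatorname{Im}\prod_{j=1}^N\Big(1+\frac{\mathrm i\,\psi(x_j)}{\sqrt N}\Big).$$
Since $\psi^2\le1/q$, the function $h_N$ is bounded.

For $e\subseteq[k]$, put $c_e(\nu)=\mathbb E_\nu\prod_{i\in e}\psi(X_i)$. A set is independent exactly when this number vanishes on all of its nonempty subsets. So if $e$ is a minimal dependent set, then $|e|\ge2$, $c_e\ne0$, and $c_{e'}=0$ for all $\emptyset\ne e'\subsetneq e$.

**Lemma 9.** We have $\operatorname{cor}(h_N)\le C_p/\sqrt N$ for a constant $C_p$. If $e$ is a minimal dependent set for $\nu\in\mathcal D(p,k)$, then for all large $N$,
$$\Big|\mathbb E_{\nu^{\otimes N}}\prod_{i\in e}h_N(x_i)\Big|\ge\tfrac12\kappa^{|e|}\,|c_e(\nu)|\,N^{-(|e|-2)/2}.$$
If $|e|=2$, this holds for every $N\ge2$.

*Proof.* We have $\mathbb E_\mu[h_N\chi_S]=\kappa\operatorname{Im}(z^{|S|})$, where $z=1-2p-2\mathrm i\sqrt{p(1-p)/N}$. Here $|z|^2\le1-2p(1-p)<1$ and $|\operatorname{Im}z|\le N^{-1/2}$. The first claim follows from $|\operatorname{Im}(z^s)|\le s|z|^{s-1}|\operatorname{Im}z|$.

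For the second claim, expand
$$h_N=\kappa\sum_{|Q|\text{ odd}}(-1)^{(|Q|-1)/2}N^{-|Q|/2}\psi_Q.$$
By minimality of $e$, the expectation of $\prod_{i\in e}\psi_{Q_i}(x_i)$ vanishes unless all the $Q_i$ are equal. Hence
$$\mathbb E\prod_{i\in e}h_N(x_i)=\kappa^{|e|}\sum_{s\text{ odd}}(-1)^{|e|(s-1)/2}\binom Ns\big(c_eN^{-|e|/2}\big)^s.$$
The term $s=1$ of the sum has absolute value $v=|c_e|N^{1-|e|/2}$. If $|e|=2$, all terms have the same sign. If $|e|\ge3$, then $v\to0$, and the other terms total at most $\sinh v-v=O(v^3)$ in absolute value. ∎

*Proof of the "only if" part of Theorem 1.* Suppose (1) holds, and let $e$ be a minimal dependent set. Take $f_i=h_N$ for $i\in e$ and $f_i=1$ otherwise. Letting $N\to\infty$ in Lemma 9 gives $|e\cap[r]|\le|e|-2$. So every dependent set has at least two elements outside $[r]$. Lemma 5 now gives $k\ge r+1/q$. ∎

### 4.2 A weighted bound on independence

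Put $D=\max\{2,\frac1{7q}\}$. For a weight vector $w$, write $w(e)=\sum_{i\in e}w_i$.

**Lemma 10.** Let $k\ge1/q$, $\nu\in\mathcal D(p,k)$ and $w\in[0,1]^k$. If $w(e)\ge2$ for every dependent set $e$, then $W:=w([k])\ge D$.

*Proof.* The set $[k]$ is dependent, so $W\ge2$. Suppose, for a contradiction, that $W<1/(7q)$. Then $w_a<1/7$ for some $a$. Let $I=[k]\setminus\{a\}$ and $Z=\sum_{i\in I}Y_i$, with $Y_i$ as in Section 2. There is a bit $b$ such that $Y_a=b$ forces $Z$ to be odd. So every real polynomial $P$ in $(Y_i)_{i\in I}$ satisfies
$$\mathbb E_\nu\big[\mathbf 1[Y_a=b]\,(Z-1)P^2\big]\ge0.$$

Suppose each monomial of $P$ involves a set of variables of weight at most $3/7$. Then each monomial of the integrand involves a set of weight less than $\frac17+1+\frac67=2$, and such a set is independent. So the expectation does not change if we make the $Y_i$ fully independent Bernoulli$(q)$ bits. Under this product measure, which we use from now on,
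$$\mathbb E[ZP^2]\ge\mathbb E[P^2].\tag{5}$$

We construct such a $P$ that violates (5). Let $\pi(S)=q^{|S|}(1-q)^{|I|-|S|}$, a probability distribution on the subsets of $I$. Put
$$\varphi(y)=\frac{q-y}{\sqrt{q(1-q)}},\qquad F(S)=\max\{\tfrac37-w(S),0\},$$
$$P=\sum_{S\subseteq I}\sqrt{\pi(S)}\,F(S)\prod_{i\in S}\varphi(Y_i).$$
All monomials of $P$ have weight at most $3/7$. By orthonormality,
$$\mathbb E[P^2]=\mathbb E_\pi[F^2]\ge(\mathbb E_\pi F)^2\ge(\tfrac37-qW)^2>\tfrac4{49}.$$

Now set $Y_i=1$ in $P$. Since $\varphi(1)=-\sqrt{(1-q)/q}$, the coefficient indexed by a set $S\not\ni i$ becomes $\sqrt{\pi(S)}\,\big(F(S)-F(S\cup\{i\})\big)$. The difference in brackets lies between $0$ and $\min\{w_i,3/7\}$. Thus
$$\mathbb E[Y_iP^2]=q\sum_{S\not\ni i}\pi(S)\big(F(S)-F(S\cup\{i\})\big)^2\le\tfrac37\,q\,w_i.$$
Summing over $i\in I$ gives $\mathbb E[ZP^2]<3/49$. This contradicts (5). ∎

### 4.3 Proof of Theorem 3

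There is no 1-query parity test, so assume $k\ge2$. Let $\mathcal K$ be the disjoint union of the sets $\mathcal D(p,\ell)$ for $1\le\ell\le k$. It is compact. We include the smaller arities because repeated queries cancel.

**Step 1: examples near one distribution.** We claim that every $\nu\in\mathcal D(p,\ell)$, with $\ell\le k$, has an open neighbourhood $\mathcal O$ in $\mathcal D(p,\ell)$ and a constant $a>0$ with the following property. For every $\delta\in(0,1)$ there are bounded $f_1,\dots,f_\ell$ on a common cube such that
$$\operatorname{cor}(f_i)\le\delta\ \text{ for all }i,\qquad|\Lambda_\sigma(f_1,\dots,f_\ell)|\ge a\delta^\gamma\ \text{ for all }\sigma\in\mathcal O.\tag{6}$$

Both cases below use the same construction. Take a list of minimal dependent sets and singletons in $[\ell]$, and give each entry its own group of $N$ variables. Let $f_i$ be a product with one factor for each entry containing $i$. For a dependent set, the factor is $h_N$ applied to that entry's variables. For a singleton, it is the constant $N^{-1/2}$.

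*Case $\ell<1+1/q$.* By Lemma 5, no coordinate is pairwise independent. For each $i$, choose a dependent pair $e_i\ni i$, and use the list $e_1,\dots,e_\ell$. Let $\mathcal O$ consist of the $\sigma$ with $|c_{e_i}(\sigma)|>|c_{e_i}(\nu)|/2$ for all $i$. By Lemma 9 and (4), $\operatorname{cor}(f_i)\le C_p/\sqrt N$, while $|\Lambda_\sigma(f_1,\dots,f_\ell)|$ is bounded below on $\mathcal O$ by a positive constant independent of $N$. Taking $N$ large proves (6), since $\delta^\gamma\le1$.

*Case $\ell\ge1+1/q$.* Here $\gamma>k-D\ge\ell-D>0$. Give each minimal dependent set $e$ the cost $|e|-2$, and each singleton the cost 1. By linear programming duality, the minimum cost $\gamma_0$ of a fractional cover of $[\ell]$ by these sets is
$$\gamma_0=\max\Big\{\sum_i\theta_i:\ \theta\in[0,1]^\ell,\ \ \theta(e)\le|e|-2\text{ for all minimal dependent }e\Big\}.$$
Lemma 10, applied to $w_i=1-\theta_i$, gives $\gamma_0\le\ell-D<\gamma$.

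Take a rational optimal cover and clear denominators. For some integer $t\ge1$, this gives a list of total cost $\gamma_0t$ that covers each index at least $t$ times. By Lemma 9 and (4),
$$\operatorname{cor}(f_i)=O(N^{-t/2}),\qquad|\Lambda_\nu(f_1,\dots,f_\ell)|=\Omega(N^{-\gamma_0t/2}).$$
So for one large fixed $N$ there is $\tau\in(0,1)$ with $\operatorname{cor}(f_i)\le\tau$ for all $i$ and $|\Lambda_\nu(f_1,\dots,f_\ell)|>\tau^\gamma$. Let $\mathcal O$ be the set of $\sigma$ for which this strict inequality holds.

Given $\delta$, let $u$ be the least positive integer with $\tau^u\le\delta$. By (4), the functions $f_i^{\otimes u}$ satisfy (6) with $a=\tau^\gamma$.

**Step 2: one random function for all product tests.** Cover $\mathcal K$ by finitely many of these neighbourhoods. The cover does not depend on $\delta$. For each neighbourhood $\mathcal O$ in it, apply (6) with $\sqrt{\delta/2}$ in place of $\delta$, and put
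$$g=\frac1\ell\sum_{i=1}^\ell f_i\otimes f_i.$$
Then $g$ is bounded and $\operatorname{cor}(g)\le\delta/2$. For a distribution $\sigma$ of any arity $\ell'$, (4) gives
$$\Lambda_\sigma(g)=\ell^{-\ell'}\sum_{i_1,\dots,i_{\ell'}\in[\ell]}\Lambda_\sigma(f_{i_1},\dots,f_{i_{\ell'}})^2\ge0.$$
For $\sigma\in\mathcal O$, this is at least $\ell^{-\ell}a^2(\delta/2)^\gamma$.

Add dummy variables so that these finitely many functions have the same number $N_0$ of variables. Choose $g$ uniformly among them, and put $\Phi(\sigma)=\mathbb E_g\Lambda_\sigma(g)$. For some $\alpha\in(0,1/3]$ independent of $\delta$, we have $\Phi\ge3\alpha\delta^\gamma$ on $\mathcal K$.

By continuity and compactness, there is $\eta>0$ such that
$$\Phi(\sigma)\ge2\alpha\delta^\gamma\tag{7}$$
whenever $1\le\ell\le k$ and $\sigma$ is a distribution on even-weight vectors of length $\ell$ whose coordinate means are all within $\eta$ of $p$.

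**Step 3: arbitrary parity tests.** Choose distinct $j_1,\dots,j_{N_0}\in[n]$ uniformly at random, and put $\tilde g(x)=g(x_{j_1},\dots,x_{j_{N_0}})$. Then $\operatorname{cor}(\tilde g)\le\delta/2$. Independently for each $x$, choose $f(x)\in\{-1,1\}$ with mean $\tilde g(x)$.

Every point has $\mu^{\otimes n}$-mass at most $(1-q)^n$. Hoeffding's inequality and a union bound over $S$ give
$$\Pr[\operatorname{cor}(f)>\delta]\le2^{n+1}\exp\Big(-\frac{\delta^2}{8(1-q)^n}\Big)=o(1).\tag{8}$$

Now take any parity test. With probability $1-o(1)$, all its queries have Hamming weight within $\eta n$ of $pn$. Fix such a tuple of queries. Delete pairs of equal queries until the remaining $\ell$ queries are distinct. This changes neither their XOR nor the product of the values of $f$.

If $\ell=0$, that product is 1. Otherwise, let $\sigma$ be the empirical distribution of the $n$ columns of the remaining $\ell\times n$ matrix, so that (7) applies to $\sigma$. The remaining queries are rounded independently. Also, sampling $N_0$ indices with and without replacement differ by at most $\binom{N_0}2/n$ in total variation. Hence, with products over the remaining queries,
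$$\mathbb E_f\prod_if(x_i)=\mathbb E_{\tilde g}\prod_i\tilde g(x_i)\ge\Phi(\sigma)-\frac{N_0^2}n\ge2\alpha\delta^\gamma-o(1).$$

Average over the queries, and discard the event in (8) at a further cost of $o(1)$. All error terms are uniform over parity tests. So for large $n$, some $f$ has $\operatorname{cor}(f)\le\delta$ and $\mathbb E\prod_if(x_i)\ge\alpha\delta^\gamma$. ∎

**Remark (the degree in (2) has the right order).** Suppose $\nu$ has no pairwise independent coordinate. The pair construction of Step 1, symmetrized as in Step 2, gives bounded functions $g$ with $\Lambda_\nu(g)\ge a_0$ and $\operatorname{cor}(g)$ arbitrarily small, for a fixed $a_0\in(0,1)$. Then $f=g^{\otimes(d+1)}$ has $\Lambda_\nu(f)\ge a_0^{d+1}$.

A polynomial $P$ of degree at most $d$ and 2-norm 1 is an orthogonal sum of $d+1$ polynomials, each of which ignores one of the $d+1$ groups of variables. Hence $|\mathbb E_\mu[f\chi_SP]|\le(d+1)\operatorname{cor}(g)$ for every $S$, and this can be made arbitrarily small. So degree $\Omega(\log(1/\varepsilon))$ is necessary for such $\nu$.
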